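\documentclass{amsart}
\usepackage{amsthm,amssymb,mathtools}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\km}{k_{\max}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title[The generalized-$\alpha$ method with variable steps]{Stability of the generalized-$\alpha$ method with variable time steps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{generalized-$\alpha$, HHT, variable step, energy identity, parametric resonance, error estimate}
\subjclass[2020]{65M12, 65L20, 74H15}

\begin{document}

\begin{abstract}
We determine how much of the unconditional stability of the generalized-$\alpha$ method survives when the time step varies. The analysis combines a one-step energy identity, valid for arbitrary damping, with a discrete interpolation inequality. If $\delta_n$ is the logarithm of the ratio of two consecutive steps, then the solution is amplified by at most $C\exp(C\sum\delta_n^2)$, uniformly in the stiffness, and the method converges with second order when this sum is bounded. The bound is sharp. In particular, the Hilber--Hughes--Taylor and Chung--Hulbert methods diverge for the wave equation, with smooth data, on certain meshes that are arbitrarily close to uniform. We also give a variable-step version of the method which is contractive and of second order on every mesh.
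\end{abstract}

\maketitle

\section{Introduction}

This article is concerned with the time integration of second order evolution problems on nonuniform meshes. With operators that are described in Section~\ref{sec:problem}, the problem is
\begin{equation}\label{eq:problem}
\ddot u(t)+B\dot u(t)+Au(t)=f(t),\quad t\in(0,T],
\end{equation}
with $u(0)$ and $\dot u(0)$ given.

The generalized-$\alpha$ method of Chung and Hulbert \cite{CH}, which contains the methods of Hilber, Hughes and Taylor \cite{HHT} and of Wood, Bossak and Zienkiewicz \cite{WBZ}, is a standard implicit integrator for \eqref{eq:problem} in structural dynamics. It is of second order, it damps the unresolved frequencies, and it is unconditionally stable. The last property is established in these papers by computing the eigenvalues of the amplification matrix for one mode and one fixed step. In practice the method is often run with variable steps.

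In \cite{EBB}, accuracy and energy stability are studied for nonlinear problems, and in \cite{AB} convergence is proved for constrained systems. In \cite{KH,Krenk}, high-frequency damping is described by first order filters with auxiliary state variables. In \cite{GE}, the version of the method for first order equations is identified with a midpoint rule on a shifted mesh, provided that the mesh is uniform.

In \cite{JN}, an adjustment of the acceleration is proposed that preserves the second order when the step changes. This is a nonstiff result, which does not give bounds independent of $A$.

In \cite{Skeel}, it is shown that variable steps destabilize the leapfrog method, even if both the steps and their ratios are restricted. The mechanism is parametric resonance, see \cite{Wright}. In \cite{Piche}, it is analysed for Runge--Kutta--Nystr\"om methods, and those derived from A-stable Runge--Kutta methods are shown to be free of it. Two-step methods that are stable for all step sequences are constructed in \cite{DLN}.

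These works do not decide whether the generalized-$\alpha$ method is stable with variable steps, uniformly in $A$, and we know of neither a proof nor a counterexample. Let $\delta_n$ be the logarithm of the ratio of two consecutive steps. The usual perturbation argument for multistep methods \cite[Section~III.5]{HNW} loses a factor $1+C|\delta_n|$ in each step, and so requires $\sum|\delta_n|$ to be bounded. On the other hand, the method damps every mode, and one might expect a small bound on $\max|\delta_n|$ to be enough.

We show that the correct quantity is $Q=\sum\delta_n^2$. The amplification is at most $Ce^{CQ}$, for all $A$ and $B$. Conversely, the worst amplification in $N$ steps with $|\delta_n|\le\delta$ grows exponentially in $N\delta^2$. Hence no restriction on the step ratio, however strict, makes the method stable. This defect can be removed at the price of storing one more vector.

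Section~\ref{sec:problem} fixes the framework and the method. Section~\ref{sec:energy} contains the energy identity, which is used in Section~\ref{sec:stability} to prove the stability estimate and in Section~\ref{sec:instability} to prove that it is sharp. The \emph{a priori} error estimate is in Section~\ref{sec:error}. The contractive version of the method is analysed in Section~\ref{sec:contractive}.

\section{The abstract problem}\label{sec:problem}

\subsection{Spaces and operators}
Let $\cV\subset H\subset\cV^*$ be a Gelfand triple of real Hilbert spaces. We write $(\cdot,\cdot)$ and $|\cdot|$ for the inner product and norm of $H$. The operator $A\colon\cV\to\cV^*$ is bounded, symmetric and coercive, and we put $(u,v)_A=\langle Au,v\rangle$ and $\|v\|^2=(v,v)_A$. The operator $B\colon\cV\to\cV^*$ is bounded and linear, with
\[
\langle Bv,v\rangle\ge0,\quad v\in\cV .
\]
It need not be symmetric or commute with $A$, so that non-proportional damping and gyroscopic forces are allowed. Every conforming finite element semidiscretization of \eqref{eq:problem} is again of this form.

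\subsection{The method}
Let $0=t_0<\dots<t_N=T$, $k_n=t_{n+1}-t_n$, $k_N=k_{N-1}$, and $\km=\max k_n$. We define
\[
\delta_n=\log\frac{k_{n+1}}{k_n},\qquad Q=\sum_{n=0}^{N-1}\delta_n^2 .
\]
Given $X_0=(u_0,v_0,a_0)\in\cV^3$ and $f_n\in H$, the method determines $X_n=(u_n,v_n,a_n)$ by
\begin{equation}\label{eq:method}
\begin{aligned}
&u_{n+1}=u_n+k_nv_n+k_n^2\big((\tfrac12-\beta)a_n+\beta a_{n+1}\big),\\
&v_{n+1}=v_n+k_n\big((1-\gamma)a_n+\gamma a_{n+1}\big),\\
&a_{n+1-\alpha_m}+Bv_{n+1-\alpha_f}+Au_{n+1-\alpha_f}=f_n,
\end{aligned}
\end{equation}
where $w_{n+1-\alpha}=(1-\alpha)w_{n+1}+\alpha w_n$. We assume throughout that
\begin{equation}\label{eq:parameters}
0\le\alpha_f<\tfrac12,\quad \alpha_m<\alpha_f,\quad \gamma=\tfrac12-\alpha_m+\alpha_f,\quad \beta>\tfrac12\gamma .
\end{equation}
The Lax--Milgram lemma gives a unique $X_{n+1}\in\cV^3$. The usual choice of $\beta$ is $\frac14(1-\alpha_m+\alpha_f)^2$. With this choice \eqref{eq:parameters} covers the methods of \cite{HHT} ($\alpha_m=0$, $0<\alpha_f\le\frac13$), of \cite{WBZ} ($\alpha_f=0$, $-1\le\alpha_m<0$), and of \cite{CH} ($\alpha_m=\frac{2\rho_\infty-1}{\rho_\infty+1}$, $\alpha_f=\frac{\rho_\infty}{\rho_\infty+1}$, $0\le\rho_\infty<1$). Unless we say otherwise, $C$ denotes positive constants that depend only on the parameters in \eqref{eq:parameters}.

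It is convenient to use the positive numbers
\[
p=\tfrac12-\alpha_f,\quad m=\tfrac12-\alpha_m,\quad g=\gamma-\tfrac12=m-p,\quad c=\beta-\tfrac12\gamma,
\]
and the notation $\Delta w_n=w_{n+1}-w_n$, $\bar w_n=\frac12(w_n+w_{n+1})$. Then \eqref{eq:method} becomes
\begin{gather}
\Delta u_n=k_n\bar v_n+ck_n^2\Delta a_n,\qquad \Delta v_n=k_n(\bar a_n+g\Delta a_n),\label{eq:update}\\
W_n+BV_n+AU_n=f_n,\label{eq:motion}
\end{gather}
where
\begin{equation}\label{eq:stages}
U_n=\bar u_n+p\Delta u_n,\quad V_n=\bar v_n+p\Delta v_n,\quad W_n=\bar a_n+m\Delta a_n .
\end{equation}
We measure $X=(u,v,a)$ in the norm
\[
\tn{X}_k^2=\|u\|^2+|v|^2+k^2\big(\|v\|^2+|a|^2\big)+k^4\|a\|^2 .
\]

\section{A discrete energy}\label{sec:energy}

\subsection{The midpoint rule with two filters}
Let $\kappa_n>0$. We consider nodal values $\Xi_n=(x_n,z_n,y_n,s_n)\in\cV^4$ and interval values $U_n,V_n,W_n\in\cV$ that satisfy
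\begin{equation}\label{eq:filters}
\begin{aligned}
\Delta z_n&=k_nW_n,&\ \bar y_n+m\frac{\kappa_n}{k_n}\Delta y_n&=\kappa_nW_n,&\ V_n&=\bar z_n+pg\frac{\kappa_n}{k_n}\Delta y_n,\\
\Delta x_n&=k_nV_n,& \bar s_n+g\frac{\kappa_n}{k_n}\Delta s_n&=\kappa_nV_n,& U_n&=\bar x_n+c\frac{\kappa_n}{k_n}\Delta s_n .
\end{aligned}
\end{equation}
Each line is a midpoint rule corrected by a first order filter. Filter variables of this kind are used in \cite{KH,Krenk}. As in \cite{LM}, the interval values are kept apart from the nodal values, so that the one-step relations can be added up without loss of constants. We put
\[
\cE(\Xi)=\tfrac12\big(\|x\|^2+|z|^2+pg|y|^2+c\|s\|^2\big),\qquad P_n=(W_n,V_n)+(U_n,V_n)_A .
\]

\begin{lemma}\label{lem:filters}
If \eqref{eq:filters} holds, then
\[
\cE(\Xi_{n+1})-\cE(\Xi_n)+\frac{\kappa_n}{k_n}\big(pgm|\Delta y_n|^2+cg\|\Delta s_n\|^2\big)=k_nP_n .
\]
\end{lemma}
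\begin{proof}
The two lines of \eqref{eq:filters} give
\begin{align*}
k_n(W_n,V_n)&=(\Delta z_n,\bar z_n)+pg\Big(\bar y_n+m\frac{\kappa_n}{k_n}\Delta y_n,\Delta y_n\Big),\\
k_n(U_n,V_n)_A&=(\Delta x_n,\bar x_n)_A+c\Big(\bar s_n+g\frac{\kappa_n}{k_n}\Delta s_n,\Delta s_n\Big)_A .
\end{align*}
We add these and use $(\Delta w_n,\bar w_n)=\frac12(|w_{n+1}|^2-|w_n|^2)$ and its analogue for $(\cdot,\cdot)_A$.
\end{proof}

\subsection{One step of the method}
For $X=(u,v,a)$ and $k>0$ we define $\Phi_kX=(x,z,y,s)$ by
\[
x=u+pkv-ck^2a,\quad z=v+pka,\quad y=ka,\quad s=k(z-gy).
\]
Here $x$ and $z$ correspond to a shift in time by $pk$, cf.~\cite{GE}. Our discrete energy is
\[
E(k,X)=\cE(\Phi_kX)+cgp\,k^4\|a\|^2 .
\]
Since $\Phi_k$ is triangular, we have $C^{-1}\tn{X}_k^2\le E(k,X)\le C\tn{X}_k^2$. Expansion in powers of $k$ gives
\begin{equation}\label{eq:expansion}
\begin{aligned}
E(k,X)={}&\tfrac12\big(\|u\|^2+|v|^2\big)+pkL(X)\\
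&+\tfrac12k^2\big(pm|a|^2+(p^2+c)\|v\|^2-2c(u,a)_A\big)\\
&-cgk^3(v,a)_A+\tfrac12c(c+p^2+g^2)k^4\|a\|^2,
\end{aligned}
\end{equation}
where $L(X)=(v,a)+(u,v)_A$.

\begin{lemma}\label{lem:step}
Let \eqref{eq:update} and \eqref{eq:stages} hold. Then $\Phi_{k_n}X_n$ and $\Phi_{k_n}X_{n+1}$ satisfy \eqref{eq:filters} with $\kappa_n=k_n$, and
\begin{equation}\label{eq:identity}
E(k_n,X_{n+1})-E(k_n,X_n)+D_n=k_nP_n,
\end{equation}
where
\[
D_n=pgm\,k_n^2|\Delta a_n|^2+cg\,k_n^4\big(\|\bar a_n\|^2+p^2\|\Delta a_n\|^2\big).
\]
\end{lemma}
\begin{proof}
We omit the index $n$. By \eqref{eq:update} and $m=g+p$,
\begin{gather*}
\Delta z=\bar y+m\Delta y=kW,\qquad V-\bar z=p(\Delta v-k\bar a)=pg\Delta y,\\
\Delta x=k\bar v+pk\Delta v=kV,\qquad \Delta s=k^2(\bar a+p\Delta a),\\
\bar s+g\Delta s=k\big(\bar v+pk(\bar a+g\Delta a)\big)=kV,\\
U-\bar x=p(\Delta u-k\bar v)+ck^2\bar a=c\Delta s .
\end{gather*}
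This is \eqref{eq:filters}. The identity follows from Lemma~\ref{lem:filters}, because
\[
\|\Delta s\|^2=k^4\big(\|\bar a\|^2+p^2\|\Delta a\|^2\big)+pk^4\big(\|a_{n+1}\|^2-\|a_n\|^2\big).\qedhere
\]
\end{proof}

The equation of motion \eqref{eq:motion} gives
\begin{equation}\label{eq:power}
P_n=(f_n,V_n)-\langle BV_n,V_n\rangle\le|f_n||V_n| .
\end{equation}
Thus, for $f_n=0$, the energy decreases as long as the step is constant.

\section{Stability with variable steps}\label{sec:stability}

We write $E_n=E(k_n,X_n)$ and introduce
\[
Z_n=(v_n,u_n),\qquad Y_n=k_n(a_n,v_n),
\]
as elements of $H\times\cV$, whose norm we denote by $\|\cdot\|_\times$. We have $\|Z_n\|_\times^2+\|Y_n\|_\times^2\le CE_n$. The definition of $D_n$ and \eqref{eq:update} show that
\begin{equation}\label{eq:Dcontrols}
k_n|\Delta a_n|+k_n^2\|a_n\|+k_n^2\|a_{n+1}\|+k_n\|\Delta v_n\|\le CD_n^{1/2}.
\end{equation}

\subsection{The effect of a change of step}
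The largest term caused by a change of step is a multiple of $P_n$. We absorb it by changing the weight in \eqref{eq:identity}.

\begin{lemma}\label{lem:change}
If $|\delta_n|\le1$, then
\[
E_{n+1}-E_n+D_n=\big((1-p)k_n+pk_{n+1}\big)P_n+r_n,
\]
where
\[
|r_n|\le C|\delta_n|G_n,\qquad G_n=\|Y_{n+1}\|_\times^2+D_n+(D_nE_{n+1})^{1/2}.
\]
\end{lemma}
\begin{proof}
The steps $k_n$ and $k_{n+1}$ are comparable, and $|\Delta k_n|\le C|\delta_n|k_n$. By \eqref{eq:expansion} and \eqref{eq:Dcontrols},
\[
\big|E_{n+1}-E(k_n,X_{n+1})-p\,\Delta k_n\,L(X_{n+1})\big|\le C|\delta_n|G_n .
\]
In view of \eqref{eq:identity}, it remains to show that $k_n|L(X_{n+1})-P_n|\le CG_n$. From \eqref{eq:stages} we get
\begin{align*}
L(X_{n+1})-P_n={}&\alpha_f(\Delta v_n,a_{n+1})+\alpha_f(\Delta u_n,v_{n+1})_A\\
&+\alpha_m(V_n,\Delta a_n)+\alpha_f(U_n,\Delta v_n)_A .
\end{align*}
By \eqref{eq:update} and \eqref{eq:Dcontrols},
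\begin{equation}\label{eq:stagebounds}
\begin{aligned}
|\Delta v_n|+\|\Delta u_n\|&\le C\big(\|Y_{n+1}\|_\times+D_n^{1/2}\big),\\
|V_n|+\|U_n\|&\le C\big(E_{n+1}^{1/2}+D_n^{1/2}\big).
\end{aligned}
\end{equation}
After multiplication by $k_n$, the first two terms are therefore bounded by $C(\|Y_{n+1}\|_\times+D_n^{1/2})\|Y_{n+1}\|_\times$, and the last two by $C(E_{n+1}^{1/2}+D_n^{1/2})D_n^{1/2}$.
\end{proof}

\subsection{An interpolation inequality}
The term $\|Y_{n+1}\|_\times^2$ is not controlled by $D_n$. However, $Y_n$ is essentially the first difference of $Z_n$, and $D_n$ controls the second difference. We exploit this by a discrete form of the Gagliardo--Nirenberg inequality $\|w'\|_{L^4}^2\le C\|w\|_{L^\infty}\|w''\|_{L^2}$, see \cite{Nirenberg}. It is proved, as usual, by summation by parts.

\begin{lemma}\label{lem:GN}
Let $Z_0,\dots,Z_N$ and $Y_0,\dots,Y_N$ be elements of norm at most $S$ in a Hilbert space. If $\|\Delta Z_n-Y_n\|\le d_n$ and $\|\Delta Y_n\|\le d_n$ for $n<N$, then
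\[
\sum_{n=0}^N\|Y_n\|^4\le6S^4+49S^2\sum_{n=0}^{N-1}d_n^2 .
\]
\end{lemma}
\begin{proof}
Let $I$ be the left-hand side and $J_n=\|Y_n\|^2Y_n$. Then we have $\|\Delta J_n\|\le3(\|Y_n\|^2+\|Y_{n+1}\|^2)d_n$. With sums over $0\le n<N$,
\begin{align*}
I&\le S^4+\sum\langle J_n,\Delta Z_n\rangle+S\sum\|Y_n\|^2d_n\\
&\le3S^4-\sum\langle\Delta J_n,Z_{n+1}\rangle+S\sum\|Y_n\|^2d_n
\le3S^4+7S\,I^{1/2}\Big(\sum d_n^2\Big)^{1/2}.
\end{align*}
Young's inequality finishes the proof.
\end{proof}

\subsection{The stability estimate}

\begin{theorem}[Stability]\label{thm:stability}
On every mesh, the solution of \eqref{eq:method} satisfies
\[
\max_{0\le n\le N}\tn{X_n}_{k_n}\le Ce^{CQ}\Big(\tn{X_0}_{k_0}+\sum_{n=0}^{N-1}k_n|f_n|\Big).
\]
The constant does not depend on $H$, $\cV$, $A$, $B$, $T$, or the mesh.
\end{theorem}
\begin{proof}
Let $F=\sum k_n|f_n|$. We first assume that $Q\le Q_0$, where $Q_0\le1$ will be chosen below. Let $S^2=\max_nE_n$ and $\cD=\sum_nD_n$. By \eqref{eq:update},
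\begin{align*}
\Delta Z_n-Y_n&=\big(\gamma k_n\Delta a_n,\ \tfrac12k_n\Delta v_n+ck_n^2\Delta a_n\big),\\
\Delta Y_n&=k_n(\Delta a_n,\Delta v_n)+(1-e^{-\delta_n})Y_{n+1}.
\end{align*}
By \eqref{eq:Dcontrols}, Lemma~\ref{lem:GN} applies in $H\times\cV$ with $CS$ in place of $S$ and with $d_n=C(D_n^{1/2}+|\delta_n|S)$. Hence $\sum\|Y_n\|_\times^4\le CS^2(S^2+\cD)$, and the Cauchy--Schwarz inequality gives
\[
\sum_n|\delta_n|G_n\le CQ^{1/2}(S^2+\cD).
\]
The weight of $P_n$ in Lemma~\ref{lem:change} is positive and at most $Ck_n$. We sum over $n$ and use \eqref{eq:power} and \eqref{eq:stagebounds} to obtain, for every $j\le N$,
\[
E_j+\sum_{n<j}D_n\le E_0+CF(S^2+\cD)^{1/2}+CQ^{1/2}(S^2+\cD).
\]
Thus $S^2+\cD$ is at most twice the right-hand side. If $Q_0$ is small enough, then the last term can be absorbed, and we conclude that
\begin{equation}\label{eq:smallQ}
\max_n\tn{X_n}_{k_n}\le C_1\big(\tn{X_0}_{k_0}+F\big),\qquad C_1\ge1 .
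\end{equation}

For a general mesh we divide the steps, from left to right, into maximal groups of consecutive steps such that the sum of $\delta_n^2$ over the changes of step inside each group is at most $Q_0$. Suppose that there are $J$ cuts between groups. Every group but the last contributes, together with the cut that follows it, more than $Q_0$ to $Q$. Therefore $J\le Q/Q_0$.

We apply \eqref{eq:smallQ} to each group, regarded as a mesh of its own. At a cut we use $\tn{X}_{k_{n+1}}\le e^{2|\delta_n|}\tn{X}_{k_n}$. The sum of $|\delta_n|$ over the cuts is at most $(JQ)^{1/2}\le Q\,Q_0^{-1/2}$. The accumulated factor is thus at most $C_1^{J+1}\exp(2Q\,Q_0^{-1/2})\le Ce^{CQ}$.
\end{proof}

\begin{remark}
For the graded meshes $t_n=T(n/N)^r$, $r>1$, we have $|\delta_n|\le C_r/(n+1)$. Hence $Q$ is bounded independently of $N$, while $\sum|\delta_n|$ is not. The quantity $Q$ is also bounded for arbitrarily irregular meshes with $|\delta_n|\le N^{-1/2}$.

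The proof uses \eqref{eq:motion} only through the inequality in \eqref{eq:power}. It therefore applies also to nonlinear damping $B(V_n)$ with $\langle B(v),v\rangle\ge0$, and to the difference of two solutions if $B$ is monotone.
\end{remark}

\section{A priori error estimate}\label{sec:error}

To measure regularity we use the space $\cW=\{w\in\cV:Aw\in H,\ Bw\in H\}$ with the norm $|w|+\|w\|+|Aw|+|Bw|$. We write $\|u\|_4$ for the norm of $u$ in $C^4([0,T];\cW)$ and put $t_{n+1/2}=t_n+\frac12k_n$. On an irregular mesh $a_n$ is a poor approximation of $\ddot u(t_n)$. We therefore compare $X_n$ with a sequence that follows the mesh and satisfies \eqref{eq:update} exactly.

\begin{theorem}\label{thm:error}
Let $u\in C^4([0,T];\cW)$ solve \eqref{eq:problem}. Let $X_0=(u(0),\dot u(0),\ddot u(0))$ and $f_n=f(\tau_n)$, where $\tau_n=t_{n+1/2}+pk_n$. Then
\[
\max_{0\le n\le N}\big(\|u_n-u(t_n)\|+|v_n-\dot u(t_n)|\big)\le C_Te^{CQ}\km^2\|u\|_4,
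\]
where $C_T$ depends only on $T$ and the parameters.
\end{theorem}
\begin{proof}
We normalize $\|u\|_4=1$ and put $\eta=\km^2(1+Q)$. In this proof $O(\cdot)$ refers to the norm of $\cW$, with constants that may depend on $T$. Define real numbers $\ell_n$ by
\[
\ell_0=0,\qquad \bar\ell_n+m\Delta\ell_n=k_n .
\]
Equivalently, $\ell_{n+1}=\lambda\ell_n+(1-\lambda)k_n$, where
\begin{equation}\label{eq:lambda}
\lambda=\frac{2m-1}{2m+1}\in(-1,1).
\end{equation}
Thus $|\ell_n|\le C\km$. Moreover, $\Delta\ell_0=(1-\lambda)k_0$ and $\Delta\ell_{n+1}=\lambda\Delta\ell_n+(1-\lambda)\Delta k_n$. Since $|\Delta k_n|\le\km|\delta_n|$, Young's convolution inequality gives $\sum(\Delta\ell_n)^2\le C\eta$. Consequently, for every $j$,
\begin{equation}\label{eq:ellsum}
0\le\sum_{n<j}k_n\Delta\ell_n=\tfrac12\ell_j^2+m\sum_{n<j}(\Delta\ell_n)^2\le C\eta .
\end{equation}

Let $a_n^*=\ddot u(t_n)-g\ell_nu'''(t_n)$, and define $u_n^*$, $v_n^*$ by \eqref{eq:update} with $u_0^*=u(0)$, $v_0^*=\dot u(0)$. Then $X_0^*=X_0$. For $\theta=m$ and $\theta=g$, Taylor's formula gives
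\[
\bar a_n^*+\theta\Delta a_n^*=\ddot u(t_{n+1/2})+\big(\theta k_n-g(\bar\ell_n+\theta\Delta\ell_n)\big)u'''(t_n)+O(\km^2).
\]
For $\theta=m$ the coefficient of $u'''(t_n)$ is $pk_n$, so that $W_n^*=\ddot u(\tau_n)+O(\km^2)$. For $\theta=g$ it is $gp\Delta\ell_n$, so that
\[
\Delta v_n^*=\dot u(t_{n+1})-\dot u(t_n)+gp\,k_n\Delta\ell_n\,u'''(t_n)+O(k_n\km^2).
\]
Summation by parts and \eqref{eq:ellsum} show that $v_n^*=\dot u(t_n)+O(\eta)$. Since $\Delta a_n^*=O(\km)$, we next get $\Delta u_n^*=u(t_{n+1})-u(t_n)+O(k_n\eta)$, and hence $u_n^*=u(t_n)+O(\eta)$.

It follows that $U_n^*=u(\tau_n)+O(\eta)$ and $V_n^*=\dot u(\tau_n)+O(\eta)$. Therefore
\[
|W_n^*+BV_n^*+AU_n^*-f_n|\le C_T\eta .
\]
Theorem~\ref{thm:stability}, applied to $X_n-X_n^*$, proves the claim, because $1+Q\le e^Q$.
\end{proof}

\section{Instability on almost uniform meshes}\label{sec:instability}

\subsection{A resonant mesh}
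We now show that the dependence on $Q$ cannot be improved. For a mode of frequency one and steps of size $\epsilon$, the method removes a fraction of order $\epsilon^4$ of the energy in each step. A change of step alters the energy by a fraction of order $\delta_n\epsilon^2$, which depends on the phase. We let the step follow the phase, with $\delta_n$ of order $\epsilon^2$.

\begin{theorem}[Instability]\label{thm:instability}
There is $\delta_*>0$, depending only on the parameters, with the following property. For every $\delta\in(0,\delta_*]$ there are $\epsilon\le C\delta^{1/2}$ and steps $k_0,k_1,\dots$, with
\[
|\delta_n|\le\delta,\qquad |k_n-\epsilon|\le C\epsilon^2\le\tfrac12\epsilon,
\]
such that the method \eqref{eq:method}, applied to the scalar equation $\ddot u+u=0$ with $X_0=(1,0,-1)$, gives
\[
u_n^2+v_n^2\ge\tfrac12\exp(n\delta^2/C),\quad n\ge0 .
\]
\end{theorem}
\begin{proof}
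Let
\[
\mu=g(pm+c),\qquad K=2\mu/c,\qquad \delta=3K\epsilon^2 .
\]
We write $(u_n,v_n)=R_n(\cos\varphi_n,-\sin\varphi_n)$ and define the steps recursively by
\begin{equation}\label{eq:resonant}
k_n=\epsilon+K\epsilon^2\sin2\varphi_n .
\end{equation}
All $O(\cdot)$ terms below are uniform in $n$, and $\epsilon$ is sufficiently small.

\emph{Step 1: the acceleration.} Let $e_n=a_n+u_n$ and $b_n=e_n-g\epsilon v_n$. We claim that
\begin{equation}\label{eq:slaved}
R_n>0,\qquad |b_n|\le M\epsilon^2R_n,
\end{equation}
for a constant $M$. This holds for $n=0$, since $b_0=0$. Assume that it holds for some $n$ and that $M\epsilon\le1$. Then $|e_n|\le(1+g)\epsilon R_n$, and the constants in the rest of this step do not depend on $M$. Equation \eqref{eq:motion} reads
\[
\bar e_n+m\Delta e_n=g\Delta u_n .
\]
It gives $|\Delta a_n|\le C(|\Delta u_n|+\epsilon R_n)$, while \eqref{eq:update} gives $|\Delta u_n|+|\Delta v_n|\le C\epsilon(R_n+|\Delta v_n|+|\Delta a_n|)$. Hence all three increments are $O(\epsilon R_n)$. Inserting this into \eqref{eq:update}, we find
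\[
\Delta u_n=\epsilon v_n+O(\epsilon^2R_n),\qquad \Delta v_n=-\epsilon u_n+O(\epsilon^2R_n),
\]
so that
\begin{equation}\label{eq:rotation}
R_{n+1}=R_n\big(1+O(\epsilon^2)\big),\qquad \varphi_{n+1}=\varphi_n+\epsilon+O(\epsilon^2).
\end{equation}
Furthermore,
\[
\bar b_n+m\Delta b_n=g\Delta u_n-g\epsilon(\bar v_n+m\Delta v_n)=O(\epsilon^2R_n).
\]
Thus $|b_{n+1}|\le|\lambda||b_n|+C_2\epsilon^2R_n$, with $\lambda$ as in \eqref{eq:lambda}. We choose $M=2C_2/(1-|\lambda|)$ and obtain $|b_{n+1}|\le\frac12(1+|\lambda|)M\epsilon^2R_n\le M\epsilon^2R_{n+1}$. This proves \eqref{eq:slaved}.

\emph{Step 2: the energy.} By \eqref{eq:resonant} and \eqref{eq:rotation},
\[
\Delta k_n=2K\epsilon^3\cos2\varphi_n+O(\epsilon^4).
\]
In particular $|\delta_n|\le\delta$. From \eqref{eq:slaved} we have $\Delta a_n=-\epsilon v_n+O(\epsilon^2R_n)$ and $\bar a_n=-u_n+O(\epsilon R_n)$, so that
\[
D_n=\epsilon^4\big(pgm\,v_n^2+cg\,u_n^2\big)+O(\epsilon^5R_n^2).
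\]
In the present case $L(X)=v(a+u)$, and hence $L(X_{n+1})=g\epsilon v_n^2+O(\epsilon^2R_n^2)$. For $k$ between $k_n$ and $k_{n+1}$, the expansion \eqref{eq:expansion} therefore gives
\begin{align*}
\partial_kE(k,X_{n+1})&=\epsilon\big(pg\,v_n^2+pm\,u_n^2+(p^2+c)v_n^2+2c\,u_n^2\big)+O(\epsilon^2R_n^2)\\
&=\epsilon\big((pm+c)R_n^2+c\,u_n^2\big)+O(\epsilon^2R_n^2).
\end{align*}
It also gives $E_n=\frac12R_n^2(1+O(\epsilon^2))$. Since $P_n=0$, we conclude from \eqref{eq:identity} that
\begin{equation}\label{eq:logE}
\log\frac{E_{n+1}}{E_n}=\epsilon^4\Psi(\varphi_n)+O(\epsilon^5),
\end{equation}
where
\[
\Psi(\varphi)=4K\cos2\varphi\,\big(pm+c+c\cos^2\varphi\big)-2pgm\sin^2\varphi-2cg\cos^2\varphi .
\]

\emph{Step 3: averaging.} The mean value of $\Psi$ is $Kc-\mu=\mu>0$. Let $\Theta$ be a periodic primitive of $\Psi-\mu$. By \eqref{eq:rotation},
\[
\epsilon\big(\Psi(\varphi_n)-\mu\big)=\Theta(\varphi_{n+1})-\Theta(\varphi_n)+O(\epsilon^2).
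\]
Summation of \eqref{eq:logE} now gives
\begin{equation}\label{eq:rate}
\log\frac{E_n}{E_0}=n\epsilon^4\big(\mu+O(\epsilon)\big)+O(\epsilon^3).
\end{equation}
Since $\epsilon^4=\delta^2/(9K^2)$, the theorem follows.
\end{proof}

\subsection{Sharpness and divergence}
Let $\Gamma(N,\delta)$ be the supremum of the quotient $\tn{X_N}_{k_N}/\tn{X_0}_{k_0}$ over all problems \eqref{eq:problem} with $f=0$, all $X_0\ne0$, and all meshes of $N$ steps with $|\delta_n|\le\delta$. Theorems~\ref{thm:stability} and \ref{thm:instability} together give the following.

\begin{corollary}\label{cor:sharp}
For $N\ge1$ and $0<\delta\le\delta_*$,
\[
C^{-1}\exp(N\delta^2/C)\le\Gamma(N,\delta)\le C\exp(CN\delta^2).
\]
\end{corollary}

Thus a restriction $|\delta_n|\le\delta(N)\le\delta_*$ guarantees stability if and only if $\delta(N)=O(N^{-1/2})$. Taking $\delta=N^{-1/q}$, we see that a bound on $\sum|\delta_n|^q$ is not sufficient for any $q>2$.

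\begin{corollary}\label{cor:divergence}
Let $H$ be infinite-dimensional, let $\cV\subset H$ be compact, and let $B=0$, $f=0$, $T>0$, $0<\delta\le\delta_*$. There are a solution $u$ of \eqref{eq:problem}, smooth with values in the domain of every power of $A$, and a sequence of meshes with
\[
\km\to0,\qquad |\delta_n|\le\delta,\qquad \frac{\max k_n}{\min k_n}\le1+C\delta^{1/2},
\]
whose last nodes $t_N\le T$ tend to $T$, such that $\|u_N\|+|v_N|\to\infty$ when the method is started from $X_0=(u(0),\dot u(0),\ddot u(0))$.
\end{corollary}
\begin{proof}
Choose orthonormal eigenvectors, $A\phi_j=\omega_j^2\phi_j$, with $\omega_j\ge j$. Let $u(0)=\sum_je^{-\sqrt{\omega_j}}\phi_j$ and $\dot u(0)=0$. The $j$th mesh consists of the steps of Theorem~\ref{thm:instability} divided by $\omega_j$, and ends at the last node in $[0,T]$. It has $N\ge T\omega_j/(2\epsilon)-1$ steps. The method acts on each eigencomponent separately. After a rescaling of time, the $j$th component is a multiple of the solution in Theorem~\ref{thm:instability}. Hence
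\[
\|u_N\|^2+|v_N|^2\ge\tfrac12\omega_j^2\exp\big(N\delta^2/C-2\sqrt{\omega_j}\big)\to\infty .\qedhere
\]
\end{proof}

\begin{remark}\label{rem:JN}
Suppose that, once $k_{n+1}$ has been chosen, the acceleration is adjusted by
\[
a_{n+1}\leftarrow a_{n+1}+\theta\,(k_{n+1}/k_n-1)\,\Delta a_n .
\]
For $\theta=-g$ this is linear extrapolation from $t_{n+1}-gk_n$ to $t_{n+1}-gk_{n+1}$, an adjustment of the type proposed in \cite{JN}.

On the mesh \eqref{eq:resonant} the adjustment is $O(\epsilon^3R_n)$, so that Step~1 is unaffected. More precisely, it equals $-\theta\,\Delta k_n\,v_n+O(\epsilon^4R_n)$. Since $\partial_aE=p\epsilon v_n+O(\epsilon^2R_n)$, it adds $-4K\theta p\cos2\varphi\sin^2\varphi$ to $\Psi$. The mean value becomes $K(c+\theta p)-\mu$. Taking $K=2\mu/(c+\theta p)$ and $\delta=3|K|\epsilon^2$, we see that Theorem~\ref{thm:instability} and Corollary~\ref{cor:divergence} remain true for every $\theta\ne-c/p$, with constants that also depend on $\theta$.

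With the usual $\beta$ we have $c=g^2/4$, and the three families listed after \eqref{eq:parameters} all have $g<4p$. For them, therefore, $\theta=-g$ does not remove the instability.
\end{remark}

\section{A contractive version of the method}\label{sec:contractive}

The instability arises because $\Phi_k$ depends on $k$. We avoid it by storing $\Xi_n$ instead of $X_n$.

\subsection{The scheme}
Choose $\kappa_n>0$ and put $\kappa_N=\kappa_{N-1}$. The scheme consists of \eqref{eq:filters} and \eqref{eq:motion}, with
\begin{equation}\label{eq:start}
x_0=u(0),\quad z_0=\dot u(0),\quad y_0=\kappa_0\ddot u(0),\quad s_0=\kappa_0(z_0-gy_0).
\end{equation}
By \eqref{eq:filters}, we have $V_n=\nu_nW_n$ and $U_n=\nu_n'V_n$ up to known terms, where
\[
\nu_n=\frac{k_n}2+\frac{pg\kappa_n^2}{k_n/2+m\kappa_n},\qquad
\nu_n'=\frac{k_n}2+\frac{c\kappa_n^2}{k_n/2+g\kappa_n}.
\]
A step therefore requires one solve with the coercive operator $I+\nu_nB+\nu_n\nu_n'A$.

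If $k_n=\kappa_n=k$ for all $n$, then $\Xi_0=\Phi_kX_0$ for a unique $X_0$. By Lemma~\ref{lem:step} and uniqueness, $\Xi_n=\Phi_kX_n$, where $X_n$ solves \eqref{eq:method} with the same $f_n$. On a uniform mesh the scheme is thus the generalized-$\alpha$ method in other variables.

\subsection{Stability and convergence}

\begin{theorem}\label{thm:contractive}
For all positive $k_n$ and $\kappa_n$ and all $\Xi_0\in\cV^4$, the solution of \eqref{eq:filters}, \eqref{eq:motion} satisfies $\cE(\Xi_{n+1})\le\cE(\Xi_n)$ whenever $f_n=0$. In general,
\begin{equation}\label{eq:contractive}
\max_n\cE(\Xi_n)^{1/2}\le\cE(\Xi_0)^{1/2}+\sqrt2\sum_nk_n|f_n|+\Big(\sum_nk_n\kappa_n|f_n|^2\Big)^{1/2}.
\end{equation}
Suppose in addition that $k_n\le\kappa_n\le T$, that $u\in C^4([0,T];\cW)$ solves \eqref{eq:problem}, that $f_n=f(t_{n+1/2})$, and that \eqref{eq:start} holds. Then
\[
\max_n\big(\|x_n-u(t_n)\|+|z_n-\dot u(t_n)|\big)\le C_T\,\sigma\|u\|_4,
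\]
where
\[
\sigma=\max_{n<N}\Big(\kappa_n^2+\frac{\kappa_n}{k_n}|\Delta\kappa_n|\Big).
\]
\end{theorem}
\begin{proof}
The first claim follows from Lemma~\ref{lem:filters} and \eqref{eq:power}. By \eqref{eq:filters} and Young's inequality,
\[
k_n|f_n||V_n|\le k_n|f_n||\bar z_n|+pgm\frac{\kappa_n}{k_n}|\Delta y_n|^2+\frac{pg}{4m}k_n\kappa_n|f_n|^2 .
\]
Here $pg\le4m$ and $|\bar z_n|^2\le2\max_j\cE(\Xi_j)$. Summing the identity of Lemma~\ref{lem:filters}, we obtain \eqref{eq:contractive}.

For the error estimate we use $O(\cdot)$ as in the proof of Theorem~\ref{thm:error}, and we first study one filter. Let $\theta\in\{m,g\}$, $\psi\in\{\dot u,\ddot u\}$, and suppose that
\[
\bar w_n+\theta\frac{\kappa_n}{k_n}\Delta w_n=\kappa_n\psi(t_{n+1/2})+O(\sigma),\qquad w_0=\kappa_0\psi(0)+O(\sigma).
\]
We claim that
\begin{equation}\label{eq:filterbound}
\frac{\kappa_n}{k_n}\Delta w_n=O(\sigma).
\end{equation}
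Let $h_n=\kappa_n\psi(t_n)$. Since $k_n\le\kappa_n$, both $\bar h_n-\kappa_n\psi(t_{n+1/2})$ and $\frac{\kappa_n}{k_n}\Delta h_n$ are $O(\sigma)$. Hence $e_n=w_n-h_n$ satisfies
\[
e_{n+1}=\lambda_ne_n+(1-\lambda_n)O(\sigma),\qquad \lambda_n=\frac{2\theta\kappa_n-k_n}{2\theta\kappa_n+k_n}.
\]
We have $1-\lambda_n\le\max\{1,\frac1{2\theta}\}(1-|\lambda_n|)$, so that $e_n=O(\sigma)$ by induction. Thus $\bar w_n=\kappa_n\psi(t_{n+1/2})+O(\sigma)$, and the equation for $w_n$ gives \eqref{eq:filterbound}.

Now let $W_n^*=\ddot u(t_{n+1/2})$ and $\Xi_0^*=\Xi_0$, and define $\Xi_n^*$, $V_n^*$, $U_n^*$ by \eqref{eq:filters}. The error of the midpoint rule gives $z_n^*=\dot u(t_n)+O(\sigma)$. By \eqref{eq:filterbound} for $y_n^*$, we get $V_n^*=\dot u(t_{n+1/2})+O(\sigma)$. This implies $x_n^*=u(t_n)+O(\sigma)$. By \eqref{eq:filterbound} for $s_n^*$, we then get $U_n^*=u(t_{n+1/2})+O(\sigma)$. The residual in \eqref{eq:motion} is therefore at most $C_T\sigma$ in $H$, and it remains to apply \eqref{eq:contractive} to $\Xi_n-\Xi_n^*$.
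\end{proof}

\begin{remark}
The choice $\kappa_n=\km$ gives $\sigma=\km^2$, that is, second order on every mesh, but ties the numerical damping to the largest step. The choice $\kappa_n=k_n$ keeps the damping local and gives $\sigma\le\km^2+\max|\Delta k_n|$. The scheme is then of at least first order on every mesh, and of second order when $\Delta k_n=O(\km^2)$.
\end{remark}

\section{Final remarks}

We have shown that the worst-case growth of the generalized-$\alpha$ method with variable steps is governed by the quadratic variation of the logarithm of the step. When this is bounded, the method is stable and of second order, for arbitrary stiffness and damping. A bound on the step ratio alone is never sufficient.

The instability that we construct is slow. By \eqref{eq:rate}, the logarithm of the energy grows by about $c^2\delta^2/(16\mu)$ per step, where $\delta\approx2K\epsilon^2$ is now the actual amplitude of $\delta_n$. For the Chung--Hulbert method with $\rho_\infty=0$ this is $\delta^2/256$. The result shows that there is no uniform stability bound, and does not say that a typical adaptive computation fails. We have not determined the best constants in Corollary~\ref{cor:sharp}, nor the behaviour of the method with the exceptional adjustment $\theta=-c/p$ of Remark~\ref{rem:JN}. Where a guarantee is needed for arbitrary steps, it is provided by the scheme of Section~\ref{sec:contractive}.

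\end{document}
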